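\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\up}{|\!\uparrow\rangle}
\newcommand{\dn}{|\!\downarrow\rangle}

\begin{document}

\title{Optimal multipartite entanglement concentration of arbitrary electron-spin W-class states with charge detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal probability with which local operations and classical communication (LOCC) can concentrate one copy of an arbitrary $N$-electron W-class state into a W state with equal or unequal weights. For the standard W state it is $1-\sqrt{(1-Nm)^2+2Nmx_0}$, where $x_0$ is the weight of the all-spin-up component and $m$ is the smallest weight of a component with one flipped spin. We give two entanglement concentration protocols (ECPs), which need only polarization beam splitters, spin rotations and charge detection. The first takes at most $N$ measurements and is optimal when one target weight is at least $1/2$. The second covers all remaining targets and comes within $1/(2n-2)$ of the optimum in $n$ rounds. A new entanglement monotone proves optimality. When $x_0>0$ and all target weights are below $1/2$, no LOCC protocol attains the optimum exactly. This settles the case $x_0>0$ of W-state concentration, which Cui, Chitambar and Lo left open.
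\end{abstract}
\maketitle

\section{Introduction}

Shared entanglement is the resource behind teleportation \cite{tele} and entanglement-based key distribution \cite{Ekert}. These tasks call for specific entangled states, whereas imperfect sources and channels deliver weaker ones. Distant parties have to repair such states by local operations and classical communication (LOCC).

For mixed states this repair is called purification \cite{purif}, and for pure states it is called concentration. Bennett \emph{et al.} introduced entanglement concentration protocols (ECPs) in 1996 \cite{Bennett}. In 1999, Vidal found the optimal probability of converting any bipartite pure state into any other \cite{Vidal}. Linear-optical ECPs based on parity checks followed in 2001 \cite{Yamamoto,Zhao}.

Less is known for W states of $N\ge3$ qubits. Let $\ket{\mathbf 0}$ have all spins up, and let $\ket{\mathbf k}$ have only spin $k$ down. Up to local unitaries, the $N$-qubit pure states from which a W state can be obtained are exactly the W-class states \cite{Dur,KT}
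\begin{equation}
\ket{\Phi}=\sqrt{x_0}\,\ket{\mathbf 0}+\sum_{k=1}^N\sqrt{x_k}\,\ket{\mathbf k},
\label{input}
\end{equation}
with $x_0\ge0$ and $x_1,\dots,x_N>0$. The targets of concentration are
\begin{equation}
\ket{W_y}=\sum_{k=1}^N\sqrt{y_k}\,\ket{\mathbf k},\quad y_k>0,\quad\sum_ky_k=1.
\label{target}
\end{equation}
These are the maximal states of the class under deterministic LOCC \cite{KT}. The standard W state $\ket{W_N}$ has $y_k=1/N$. We number the parties so that $y_1$ is the largest weight, and put
\begin{equation}
r=\min_{k\ge1}\frac{x_k}{y_k},\qquad \rho=\min_{k\ge2}\frac{x_k}{y_k}.
\label{rrho}
\end{equation}

In 2003, Cao and Yang gave an ECP for $x_0=0$ \cite{Cao}. In 2010, K{\i}nta\c{s} and Turgut proved that the success probability never exceeds $r$, and that $r$ is reached for $x_0=0$ \cite{KT}. Optical ECPs for that case were developed later \cite{Sheng,ZhouSheng}. However, a local filter along a tilted spin axis already turns $\ket{W_N}$ into a state with $x_0>0$. For three qubits, Yildiz optimized over protocols with one successful branch and concluded that further branches do not help \cite{Yildiz}. Cui, Chitambar and Lo obtained a lower bound for all $N$ \cite{CCL10}. In 2011 they added an upper bound for symmetric states, and stated the optimum for $x_0\ne0$ as an open problem \cite{CCL11}. We know of no later solution.

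Mobile electrons suit these tasks because their charge can be measured without disturbing their spin. In 2004, Beenakker \emph{et al.} combined charge detection with polarization beam splitters (PBSs) to build a parity gate \cite{Beenakker}. In 2012, Zhou, Liu and Zhao used these elements and auxiliary electrons in two ECPs for three-electron states with $x_0=0$ \cite{Zhou}. Their operations are diagonal in the spin basis, so they cannot remove the first term of Eq.~(\ref{input}).

Here we solve the problem for every $N\ge3$, every input (\ref{input}) and every target (\ref{target}). Let $\eta=\max\{y_1,1/2\}$ and $T=1+(2\eta-1)\rho$. We prove that the supremum of the success probability over all LOCC protocols is
\begin{equation}
P_{\max}=\frac{T-\sqrt{(T-2\eta r)^2+4\eta r x_0}}{2\eta}.
\label{main}
\end{equation}
For $y_1\le1/2$, and in particular for $\ket{W_N}$, this reads
\begin{equation}
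P_{\max}=1-\sqrt{(1-r)^2+2rx_0}.
\label{mainW}
\end{equation}
The supremum is attained if and only if $x_0=0$ or $y_1\ge1/2$.

Section II describes the electronic device and the first ECP. Section III repeats its main step to obtain the second ECP. Section IV proves that no protocol does better, and Sec.~V compares the result with earlier ones and summarizes.

\section{Single-pass ECP with electronic PBS}

Each party needs one device. A first PBS sends $\up$ into arm $a1$ and $\dn$ into arm $a2$. Spin rotations in the arms perform
\begin{align}
\up_{a1}&\to\cos\theta\,\up_{a1}+\sin\theta\,\dn_{a1},\nonumber\\
\dn_{a2}&\to\cos\theta'\,\dn_{a2}+\sin\theta'\,\up_{a2}.
\end{align}
A second PBS sends $\up_{a1}$ and $\dn_{a2}$ into one output mode, and the other two components into the other. A charge detector watches the first mode. Charge 1 applies $\mathrm{diag}(\cos\theta,\cos\theta')$ to the spin. Charge 0 applies $\mathrm{diag}(\sin\theta,\sin\theta')$, followed by a spin flip. The electron survives in both cases.

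For any two-outcome measurement $\{M_+,M_-\}$, the operators $M_\pm^\dagger M_\pm$ commute. By the polar decomposition, the device therefore realizes the measurement, given one rotation before it and an outcome-dependent rotation after it. Interferometers of this kind are known for photons \cite{Ahnert} and for electrons \cite{Arvidsson}. Our task is to choose the measurements.

We work with unnormalized vectors
\begin{equation}
\ket{z,x}=z\ket{\mathbf 0}+\sum_k\sqrt{x_k}\,\ket{\mathbf k},\qquad S=\sum_{k=1}^N x_k.
\end{equation}
Local phase rotations make $z\ge0$, and Eq.~(\ref{rrho}) defines $r$ and $\rho$ for every $x=(x_1,\dots,x_N)$. A branch of a protocol is a vector $\sqrt p\,\ket{z,x}$. We call $p$ its \emph{weight}; its probability is $p(z^2+S)$. Initially $p=1$, $z=\sqrt{x_0}$ and $z^2+S=1$.

If $z=0$, each party applies the filter $\mathrm{diag}(1,\sqrt{ry_k/x_k})$, and they obtain $\ket{W_y}$ with the known probability $r$. For the rest of this section and in Sec.~III we assume $z>0$.

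Suppose that $p_\pm>0$, $z_\pm\ge0$ and $x_k'\ge0$ satisfy
\begin{gather}
p_++p_-=1,\qquad p_+z_++p_-z_-=z,\nonumber\\
p_+z_+^2+p_-z_-^2+x_k'=z^2+x_k.
\label{moments}
\end{gather}
Then, as in Ref.~\cite{KT}, the operators
\begin{equation}
M_\pm=\sqrt{p_\pm}\begin{pmatrix}1&(z_\pm-z)/\sqrt{x_k}\\0&\sqrt{x_k'/x_k}\end{pmatrix}
\label{split}
\end{equation}
obey $M_+^\dagger M_++M_-^\dagger M_-=I$. When party $k$ applies them, $z$ becomes $z_\pm$, $x_k$ becomes $x_k'$, and the weight is multiplied by $p_\pm$. The other $x_j$ do not change.

Both ECPs are built on the following sequence of such measurements, which we call a \emph{pass}. Choose amounts $0\le\delta_k\le x_k$ by which the $x_k$ are to be lowered, and a number $d_*\ge0$. Set
\begin{equation}
d=d_*+\sum_k\delta_k,\qquad A=z+d/z,
\label{pass}
\end{equation}
so that $z^2-Az+d=0$. The first party with $\delta_k>0$ puts $d'=d-\delta_k$ and takes for $z_\pm$ the roots of $\zeta^2-A\zeta+d'$. This polynomial equals $-\delta_k<0$ at $\zeta=z$ and $d'\ge0$ at $\zeta=0$. Hence $0\le z_-<z<z_+$, and there are weights $p_\pm$ with mean $z$. They give
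\begin{equation}
p_+z_+^2+p_-z_-^2=Az-d'=z^2+\delta_k,
\end{equation}
which is Eq.~(\ref{moments}) with $x_k'=x_k-\delta_k$.

The party performs the measurement (\ref{split}) and announces the outcome. On both branches $z_\pm^2-Az_\pm+d'=0$, with $z_\pm>0$ if $d'>0$. So the next party can proceed in the same way, with $d'$ in place of $d$ and with the same $A$. The pass ends in branches $\sqrt{p_i}\,\ket{z_i,x-\delta}$ with
\begin{equation}
\sum_ip_i=1,\quad \sum_ip_iz_i=z,\quad z_i^2-Az_i+d_*=0.
\label{end}
\end{equation}
The outcome depends on the $\delta_k$ in $z_i$ and $p_i$ only through their sum. In this sense the distant parties pool their surpluses without loss.

To calculate probabilities we use the function
\begin{equation}
\Lambda(z;a,b)=\frac{z^2+a+b-\sqrt{(z^2+b-a)^2+4az^2}}{2},
\end{equation}
the smaller root of $(a-\Lambda)(b-\Lambda)=z^2\Lambda$. It is symmetric in $a,b\ge0$. It satisfies $0\le\Lambda\le\min\{a,b\}$, with $\Lambda=\min\{a,b\}$ at $z=0$. Whenever $z\ge0$ and $z^2-Az+d=0$ with $A>0$,
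\begin{equation}
\Lambda(z;a,a+d)=a+\frac z2\left(A-\sqrt{A^2+4a}\right).
\label{affine}
\end{equation}

The first ECP has two steps. Let $w=y_1\rho$. In the first step, the parties run a pass with
\begin{equation}
\delta_1=0,\quad\delta_k=x_k-\rho y_k\ \ (k\ge2),\quad d_*=|x_1-w|.
\end{equation}
With $a=\min\{x_1,w\}=y_1r$, we have $a+d_*=\max\{x_1,w\}$ and $a+d=S+(2y_1-1)\rho-y_1r$. The right side of Eq.~(\ref{affine}) is affine in $z$, so Eq.~(\ref{end}) gives
\begin{equation}
\sum_ip_i\Lambda(z_i;x_1,w)=\Lambda(z;a,a+d).
\label{average}
\end{equation}

In the second step, party 1 applies on branch $i$ the filter
\begin{equation}
\sqrt{q_i}\begin{pmatrix}1&-z_i/\sqrt{x_1}\\0&\sqrt{w/x_1}\end{pmatrix},\quad q_i=\frac{\Lambda(z_i;x_1,w)}{w}.
\end{equation}
The squared singular values of the matrix have sum $(z_i^2+x_1+w)/x_1$ and product $w/x_1$. The larger one is thus $1/q_i$, so the filter is a valid measurement operator. For $w=x_1$ it is the filter of Ref.~\cite{CCL10}. It turns the branch into $\sqrt{p_iq_i\rho}\,\ket{W_y}$. By Eq.~(\ref{average}), the total success probability is
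\begin{equation}
P^{\rm I}=\frac1{y_1}\Lambda\big(z;\,y_1r,\,S+(2y_1-1)\rho-y_1r\big).
\label{PI}
\end{equation}
For $y_1\ge1/2$ this is the right side of Eq.~(\ref{main}), and at most $N$ measurements have been made.

\section{The second ECP with repeated passes}

When $y_1<1/2$, it is better to share the last step among all parties and to carry it out gradually. The state left by an unsuccessful round is then concentrated again. Ref.~\cite{Zhou} also recycles failed rounds, and Fortescue and Lo used repeated weak measurements to distill random pairs \cite{FL}.

Fix the number of rounds $n\ge1$. Let $A_0=z+(S-r)/z=(1-r)/z$, and let $\epsilon>0$ solve
\begin{equation}
r=n\epsilon A_0+\tfrac12n(n-1)\epsilon^2.
\label{eps}
\end{equation}
Define
\begin{equation}
A_j=A_0+j\epsilon,\quad r_0=r,\quad r_{j+1}=r_j-\epsilon A_j.
\end{equation}
By Eq.~(\ref{eps}), the $r_j$ decrease to $r_n=0$.

Round 0 is a pass with $\delta_k=x_k-ry_k$ and $d_*=0$, for which $A=A_0$. By Eq.~(\ref{end}), each final $z_i$ is $0$ or $A_0$. The parties thus hold $\ket{0,ry}=\sqrt r\,\ket{W_y}$ with weight $1-z/A_0$, and $\ket{A_0,ry}$ with weight $z/A_0$.

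Round $j$, for $1\le j\le n-1$, starts from the unsuccessful state $\ket{A_{j-1},r_{j-1}y}$. It is a pass with $\delta_k=(r_{j-1}-r_j)y_k$ and $d_*=0$. Here $\sum_k\delta_k=\epsilon A_{j-1}$, so Eq.~(\ref{pass}) gives $A=A_{j-1}+\epsilon=A_j$. The round leaves $\ket{A_j,r_jy}$ with overall weight $z/A_j$, and the remaining weight goes to $\sqrt{r_j}\,\ket{W_y}$.

With $A_{-1}=z$, the success probabilities of the rounds add up to
\begin{align}
P_n&=\sum_{j=0}^{n-1}r_j\Big(\frac z{A_{j-1}}-\frac z{A_j}\Big)\nonumber\\
&=r-z\sum_{j=0}^{n-1}\frac{r_j-r_{j+1}}{A_j}=r-n\epsilon z.
\end{align}
Solving Eq.~(\ref{eps}) for $n\epsilon$, we obtain
\begin{equation}
P_n=r-\frac{2rx_0}{1-r+\sqrt{(1-r)^2+2rx_0(1-1/n)}}.
\label{Pn}
\end{equation}
This increases strictly with $n$, and its limit is
\begin{equation}
P_\infty=1-\sqrt{(1-r)^2+2rx_0}.
\label{Pinf}
\end{equation}
The denominator in Eq.~(\ref{Pn}) is at least $\sqrt{1-1/n}$ times its limit. Hence, for $n\ge2$,
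\begin{equation}
P_\infty-P_n\le(r-P_\infty)\Big(\sqrt{\tfrac n{n-1}}-1\Big)\le\frac1{2(n-1)}.
\end{equation}
This bound holds for every input and every $N$. The protocol makes at most $nN$ measurements.

\section{Optimality of the two ECPs}

For every vector $\ket{z,x}$, define
\begin{gather}
V(z,x)=\frac1\eta\Lambda(z;a,t-a),\nonumber\\
a=\eta r,\qquad t=S+(2\eta-1)\rho.
\label{V}
\end{gather}
From now on $d$ denotes
\begin{equation}
d=t-2a=S-r+(2\eta-1)(\rho-r)\ge0.
\end{equation}
It follows that $0\le V\le r$, with $V=r$ at $z=0$. For a normalized vector, $V$ is the right side of Eq.~(\ref{main}). It equals $P^{\rm I}$ when $y_1\ge1/2$ and $P_\infty$ when $y_1\le1/2$.

We will show that $V$ is an entanglement monotone. Monotones on the W class were used to prove optimality for random-pair distillation in Refs.~\cite{CCL11,CCL12}. Bounding an averaging process by a suitably concave function is Burkholder's method \cite{Burkholder}.

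\subsection{Concavity in the variables of one party}

Fix a party $k$, and fix $x_j>0$ for $j\ne k$. Put $u=z^2+x_k$, allow $z$ to be any real number, and regard $V$ as a function $v(z,u)$ on the convex set $u\ge z^2$. We claim that $v$ is concave.

Since $r$ and $\rho$ are minima of linear functions, $a$ and $t$ are nondecreasing, concave, piecewise linear functions of $x_k$. On a linear piece, write $\tau=\partial t/\partial x_k$ and $\mu\tau=\partial a/\partial x_k$. Then
\begin{equation}
\tau\ge1,\qquad\text{and either }\mu=0\text{ or }\mu\ge1.
\label{slopes}
\end{equation}
Indeed, $\mu\ne0$ only where $r=x_k/y_k$, and there $\mu\tau=\eta/y_k$. For $k=1$ we have $\tau=1\le\eta/y_1$. For $k\ge2$ we also have $\rho=x_k/y_k$, so $\tau=1+(2\eta-1)/y_k$ and $\mu\tau-\tau=(1-\eta-y_k)/y_k$. This is nonnegative because $y_k\le1/2$ and $y_1+y_k\le1$.

Write $s=z^2$ and
\begin{gather}
\eta V=G(z,a,t)=\tfrac12(s+t-H),\nonumber\\
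H=\sqrt F,\qquad F=s^2+2st+d^2.
\end{gather}
$F$ vanishes only if $z=0$ and $x=ry$, which is at most one point of the domain. Elsewhere $F=(s+d)^2+4as$ gives
\begin{equation}
\frac{\partial G}{\partial a}=\frac dH\ge0,\qquad
\frac{\partial G}{\partial t}=\frac12\Big(1-\frac{s+d}H\Big)\ge0.
\label{signs}
\end{equation}

Take a straight segment in the $(z,u)$ plane that avoids this point, and let dots denote derivatives along it. Then $\ddot x_k=-2\dot z^2$. On a linear piece, $\ddot t=-2\tau\dot z^2$, $\dot a=\mu\dot t$ and $\ddot a=\mu\ddot t$. For given $\mu$, $\dot z$ and $\dot t$, the slope $\tau$ enters $\ddot G$ only through the term
\begin{equation}
-2\tau\dot z^2\Big(\frac{\partial G}{\partial t}+\mu\frac{\partial G}{\partial a}\Big).
\end{equation}
By Eqs.~(\ref{slopes}) and (\ref{signs}), it suffices to prove $\ddot G\le0$ with $\tau$ replaced by 1.

In that case $\ddot s+\ddot t=0$, so $\ddot G=-\ddot H/2$. Put $\nu=2\mu-1$, so that $\dot d=-\nu\dot t$ and $\ddot d=2\nu\dot z^2$. Differentiation gives
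\begin{align}
\dot F&=4z(s+t)\dot z+2(s-\nu d)\dot t,\nonumber\\
\ddot F&=(8s+4t+4\nu d)\dot z^2+8z\dot z\dot t+2\nu^2\dot t^2.
\end{align}
With $\xi=t+\nu d$ and $\chi=d+\nu t$, we find
\begin{align}
H^3\ddot H&=\tfrac12F\ddot F-\tfrac14\dot F^2\nonumber\\
&=K_{11}\dot z^2+2K_{12}\dot z\dot t+K_{22}\dot t^2,
\label{form}
\end{align}
where
\begin{align}
K_{11}&=2(\xi s^2+2\chi ds+\xi d^2),\nonumber\\
K_{12}&=2z(\xi s+\chi d),\nonumber\\
K_{22}&=s\left[(\nu^2-1)s+2\nu\chi\right].
\end{align}
Using $\nu\chi-\xi=(\nu^2-1)t$ and $\nu\xi-\chi=(\nu^2-1)d$, the determinant factorizes as
\begin{equation}
K_{11}K_{22}-K_{12}^2=2(\nu^2-1)\,sF\,(\xi s+2\chi d).
\label{det}
\end{equation}

If $\mu\ge1$, then $\nu\ge1$ and $\xi,\chi\ge0$. So $K_{11}$, $K_{22}$ and the determinant are nonnegative. If $\mu=0$, then $\nu=-1$ and $\xi=-\chi=2a$, and the form (\ref{form}) equals $4a[(s-d)\dot z+z\dot t]^2$. In both cases $\ddot G\le0$.

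The segment meets the ends of the linear pieces at finitely many points. Along it $x_k$ is concave, and hence so are $a$ and $t$. Thus $\dot a$ and $\dot t$ can only jump downward at these points. By Eq.~(\ref{signs}), the same holds for $\dot G$. So $v$ is concave on every segment that avoids the exceptional point, and by continuity on every segment. This proves the claim.

We also record a strict version. Let $y_1<1/2$ and $\rho_k=\min_{j\ne k}x_j/y_j$, and consider the region
\begin{equation}
z>0,\qquad 0<x_k<y_k\rho_k.
\label{region}
\end{equation}
There $\tau=1$ and $\nu=1/y_k-1>1$, so the form (\ref{form}) is positive definite. Hence $v$ is not affine on any nontrivial segment in this region.

\subsection{The upper bound}

Consider any LOCC protocol. Because the target is pure, we may refine every operation into a measurement with recorded outcomes without lowering the success probability. A branch in which some party is unentangled can never succeed. We assign it $V=0$, in agreement with Eq.~(\ref{V}).

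Suppose that party $k$ measures $\ket{z,x}$, where all $x_j>0$. Up to an isometry applied afterwards, each measurement operator has the form
\begin{equation}
M_\lambda=\begin{pmatrix}e_\lambda&f_\lambda\\0&g_\lambda\end{pmatrix},\qquad e_\lambda,g_\lambda\ge0.
\end{equation}
Completeness means $\sum e_\lambda^2=\sum(|f_\lambda|^2+g_\lambda^2)=1$ and $\sum e_\lambda f_\lambda=0$. Outcomes with $e_\lambda=0$ leave a product state. After phase rotations, every other outcome has weight $p_\lambda=e_\lambda^2$ and
\begin{equation}
z_\lambda=\Big|z+\frac{f_\lambda}{e_\lambda}\sqrt{x_k}\Big|,\qquad x_{k,\lambda}=\frac{g_\lambda^2}{e_\lambda^2}x_k,
\end{equation}
with the other $x_j$ unchanged. Summing over these outcomes, with $u_\lambda=z_\lambda^2+x_{k,\lambda}$, gives
\begin{equation}
\sum p_\lambda=1,\quad\sum p_\lambda z_\lambda\ge z,\quad\sum p_\lambda u_\lambda\le u.
\label{mart}
\end{equation}

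The point $(z,u)$ is interior to the domain, so the concave function $v$ has a supporting plane there:
\begin{equation}
v(z',u')\le v(z,u)+c_1(z'-z)+c_2(u'-u).
\label{plane}
\end{equation}
Letting $u'\to\infty$ and using $v\ge0$ shows that $c_2\ge0$. Moreover, $v$ is even in $z$. If $z>0$, the choice $(z',u')=(-z,u)$ therefore gives $c_1\le0$. If $z=0$, averaging Eq.~(\ref{plane}) over $\pm z'$ lets us take $c_1=0$. Eqs.~(\ref{mart}) and (\ref{plane}) now yield
\begin{equation}
\sum_\lambda p_\lambda v(z_\lambda,u_\lambda)\le v(z,u).
\label{mono}
\end{equation}
So the sum of $pV$ over all branches never increases.

When at least three $x_k$ are nonzero, the coefficients in Eq.~(\ref{input}) are invariant under local unitaries \cite{KT}. A successful branch must therefore be $\sqrt p\,\ket{0,r'y}$ for some $r'$. Its probability is $pr'$, which is exactly its value of $pV$. The probability of success within any finite number of measurements is thus at most the initial $V$. Taking the limit gives the same bound for protocols of unbounded length. Together with Eqs.~(\ref{PI}) and (\ref{Pinf}), this proves Eq.~(\ref{main}).

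\subsection{When the optimum is attained}

Section II attains $P_{\max}$ if $x_0=0$ or $y_1\ge1/2$. Now let $x_0>0$ and $y_1<1/2$. Suppose that some protocol, possibly of unbounded length, succeeds with probability exactly $P_{\max}$. Then Eq.~(\ref{mono}) is an equality for each of its measurements. Every outcome of positive weight lies on the plane (\ref{plane}), so $v$ is affine on the segment from $(z,u)$ to $(z_\lambda,u_\lambda)$.

It follows that a measurement made while $z>0$ cannot change $r=\min\{x_k/y_k,\rho_k\}$. If it did, $x_k$ and $x_{k,\lambda}$ would differ, and the smaller one would be below $y_k\rho_k$. Part of the segment would then lie in the region (\ref{region}), which is impossible.

Fix an integer $\ell$. Stop each branch when its $z$ first becomes zero, when it halts, or after $\ell$ measurements, whichever comes first. All stopped branches $\sqrt p\,\ket{z',x'}$ with $p>0$ have the initial value of $r$, so $S'=\sum_kx_k'\ge r$. Iterating Eq.~(\ref{mart}) gives
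\begin{equation}
\sum p=1,\quad\sum pz'\ge\sqrt{x_0},\quad\sum p(z'^2+S')\le1.
\end{equation}
Hence $\sum pz'^2\le1-r$. By the Cauchy--Schwarz inequality, the stopped branches with $z'>0$ have total weight at least $x_0/(1-r)$.

Any success within $\ell$ measurements comes from a stopped branch with $z'=0$, and each such branch contributes at most $pV=pr$. So, for every $\ell$, the probability of success within $\ell$ measurements is at most
\begin{equation}
r\Big(1-\frac{x_0}{1-r}\Big)=P_1<P_\infty=P_{\max}.
\end{equation}
This contradicts our assumption. For these states, the probabilities that LOCC can achieve form the half-open interval $[0,P_{\max})$.

\section{Discussion and summary}

The states treated in Ref.~\cite{Zhou} have $N=3$, $x_0=0$ and amplitudes $\alpha,\beta,\gamma$. For them Eq.~(\ref{main}) reduces to the known value $3\min\{|\alpha|^2,|\beta|^2,|\gamma|^2\}$ \cite{Cao,KT}, which our device reaches in at most two measurements and without auxiliary electrons. The new part of the result is the case $x_0>0$.

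For a comparison in that case, take the symmetric input $\sqrt{1-r}\,\ket{\mathbf 0}+\sqrt r\,\ket{W_N}$ and the target $\ket{W_N}$. Equation~(\ref{mainW}) becomes
\begin{equation}
P_{\max}=1-\sqrt{1-r^2},
\end{equation}
independently of $N$. The lower bound of Ref.~\cite{CCL10} and the upper bound of Ref.~\cite{CCL11} are
\begin{align}
P_{\rm low}&=N\Lambda\big(\sqrt{1-r};r/N,r/N\big),\nonumber\\
P_{\rm up}&=\tfrac N2\Big[1-\sqrt{1-4(N-1)r^2/N^2}\Big].
\end{align}
As $r\to0$, we have $P_{\rm low}\sim r^2/N$ and $P_{\max}\sim r^2/2$. The gain thus approaches a factor of $N/2$.

For $N=3$ and $r=3/4$, the earlier bounds are $P_{\rm low}=3(3-\sqrt5)/8\approx0.286$ and $P_{\rm up}\approx0.439$. The exact optimum is $1-\sqrt7/4\approx0.339$. Equation~(\ref{Pn}) gives $P_4\approx0.302$, so four rounds already exceed $P_{\rm low}$.

Section IV also corrects the conclusion of Ref.~\cite{Yildiz} that one successful branch is optimal for $\ket{W_3}$. For every input with $x_0>0$, that protocol lies strictly below $P_{\max}$, and the second ECP overtakes it once $n$ is large enough. Optima that LOCC can approach but not attain were known for random-pair distillation and for related instruments \cite{CCL12,CLMOW}. Here this happens for the conversion of one pure state into one pure target. In contrast, the asymmetric state with weights $(1/2,1/4,1/4)$, which allows perfect teleportation \cite{Agrawal}, is concentrated optimally by three measurements.

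Our analysis assumes known coefficients, ideal devices, and spins that stay coherent while outcomes are exchanged. It concerns a single copy. Targets that themselves contain $\ket{\mathbf 0}$ are not covered by Eq.~(\ref{main}), and we do not know whether the $1/n$ convergence of the second ECP is the fastest possible.

To summarize, Eq.~(\ref{main}) is the optimal LOCC probability of concentrating any W-class state into any W state of the form (\ref{target}). One pass and one filter attain it when a target weight is at least $1/2$, and repeated passes approach it otherwise. Both ECPs use only PBSs, spin rotations and charge detection.

\end{document}
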